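\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LinH}{\mathsf{LinH}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Small}{\mathrm{Small}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\unif}{\mathsf u}

\begin{document}
\title{Monadic second-order logic of uniform and preferential attachment random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the expressive power of monadic second-order (MSO) logic on uniform attachment random graphs, in which every new vertex is joined to $m$ earlier ones. For $m=1$ the MSO zero-one law is known to hold. We prove that, for every $m\geq 2$, MSO captures the linear-time hierarchy on these graphs asymptotically almost surely. Already existential MSO sentences have no convergence law, even along arithmetic progressions, and no algorithm separates the almost surely true ones from the almost surely false ones. Both results extend to attachment proportional to $\deg+\delta$ with $\delta>-m(m-2)/(m-1)$, the second one for rational $\delta$. The first result fails below this threshold.
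\end{abstract}

\section{Introduction}

On the binomial random graph $G(n,1/2)$, every first-order (FO) sentence has limiting probability 0 or 1~\cite{Fagin,Glebskii}. Quantification over sets of vertices destroys this regularity. Kaufmann and Shelah~\cite{KS} found a monadic second-order (MSO) sentence whose probability does not converge, and Le Bars~\cite{LeBars} found an existential one. The same happens for $G(n,n^{-\alpha})$ with $0<\alpha<1$~\cite{EZ,Tysz}. For graphs of bounded average degree both behaviours occur: MSO probabilities converge for uniform random trees~\cite{McColm} and planar graphs~\cite{HMNT}, but not for graphs on other surfaces~\cite{AKN}. Here we settle the question for uniform attachment random graphs, and describe exactly what MSO can express on them.\\

MSO formulas about graphs are built from adjacency $\sim$, equality and membership by means of Boolean connectives and quantifiers over vertices and over sets of vertices (see~\cite[Chapter 7]{Libkin}). A formula is {\it existential} (EMSO) if it has the form $\exists X_1\ldots\exists X_k\,\psi$, where $\psi$ has no set quantifiers. For example, bipartiteness is expressed by the EMSO sentence
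$$
\exists X\,\forall x\,\forall y\quad (x\sim y)\Rightarrow[(x\in X)\Leftrightarrow\neg(y\in X)].
$$
A sequence of random graphs $\mathcal G_n$ on $[n]=\{1,\ldots,n\}$ obeys the {\it convergence law} for a logic if $\Pr(\mathcal G_n\models\varphi)$ has a limit for every sentence $\varphi$ of this logic. It obeys the {\it zero-one law} if all these limits are 0 or 1. An event holds {\it a.a.s.} if its probability tends to 1.

The logic of attachment models was first considered by Kleinberg and Kleinberg~\cite{KK}. Malyshkin and Zhukovskii~\cite{MZ20} proved the MSO zero-one law for uniform and preferential attachment trees. When each new vertex brings $m\geq2$ edges, earlier work concerns FO logic. For uniform attachment, the FO zero-one law fails~\cite{MZ20}, while convergence holds for sentences with at most $m-2$ variables~\cite{MZ22}; see~\cite{M22} for preferential attachment. Full FO convergence is proved in~\cite{MZ25} for a model with bounded degrees, and the preprint~\cite{Ozdemir} treats it for a sequential multigraph model that includes the uniform case. As far as we know, it was open whether the MSO or EMSO convergence law holds for uniform attachment with $m\geq2$.

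We treat uniform and preferential attachment together. Fix $m\geq2$ and $a\in[0,1)$, and let $G^a_{m+1,m}=K_{m+1}$. Give a vertex $u$ of $G^a_{t,m}$ of degree $\deg_t u$ the {\it weight}
$$
w_t(u)=1-a+\frac am\,(\deg_t u-m).
$$
To obtain $G^a_{t+1,m}$, the vertex $t+1$ picks $m$ neighbours in $[t]$ one after another, each with probability proportional to $w_t$ among the vertices not yet picked. For $a=0$ this is the {\it uniform attachment random graph} $G_{n,m}$ of~\cite{MZ22}. For $a>0$ the weights are proportional to $\deg+\delta$ with $\delta=m/a-2m$, and $a=1/2$ is the Barab\'asi--Albert rule.\\

Let $\LinH$ be the {\it linear-time hierarchy}~\cite{Wrathall} with oracle access to the graph. That is, an isomorphism-invariant graph property $Q$ belongs to $\LinH$ if there are quantifiers $\mathsf Q_1,\ldots,\mathsf Q_k\in\{\exists,\forall\}$ and a deterministic multitape Turing machine $\mathcal M$ such that, for every graph $G$ on $[n]$,
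$$
G\in Q\iff \mathsf Q_1z_1\in\{0,1\}^n\ \ldots\ \mathsf Q_kz_k\in\{0,1\}^n\quad \mathcal M^G\text{ accepts }(z_1,\ldots,z_k).
$$
The machine may ask whether two vertices, written in binary, are adjacent in $G$, and it stops in time $O(n)$ whatever the answers are. Every MSO property belongs to $\LinH$, since the strings $z_i$ can encode sets and vertices. Our first result is an almost sure converse.

\begin{theorem}\label{th:capture}
Let $m\geq2$.
\begin{enumerate}
\item If $0\leq a<1-1/m$, then for every $Q\in\LinH$ there is an MSO sentence $\varphi$ such that a.a.s. $G^a_{n,m}\models\varphi$ if and only if $G^a_{n,m}\in Q$.
\item If $1-1/m<a<1$, then there is no such sentence for the $\LinH$ property of having even maximum degree.
\end{enumerate}
\end{theorem}

Part 1 covers uniform attachment and all $\delta>0$ for every $m\geq2$, and the Barab\'asi--Albert rule for every $m\geq3$. It gives, for example, an MSO sentence whose probability tends to 1 along the primes and to 0 along the composite numbers. Together with~\cite{MZ20}, it shows that {\it the uniform attachment random graph obeys the MSO convergence law if and only if $m=1$}.

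Our second result shows that non-convergence and undecidability appear already in the existential fragment.

\begin{theorem}\label{th:emso}
Let $m\geq2$, and let $a\in[0,1-1/m)$ be rational.
\begin{enumerate}
\item There is an EMSO sentence $\varphi$ such that, for every $\varepsilon\in(0,1)$, the probability $\Pr(G^a_{n,m}\models\varphi)$ tends to $1$ along the integers with $\sin\ln\ln\ln n\geq\varepsilon$, and to $0$ along those with $\sin\ln\ln\ln n\leq-\varepsilon$.
\item From a polynomial $F$ with integer coefficients one can compute an EMSO sentence that is a.a.s. true on $G^a_{n,m}$ if $F$ has a root in non-negative integers, and a.a.s. false otherwise.
\end{enumerate}
\end{theorem}

By part 1, the EMSO convergence law fails along every infinite arithmetic progression, so the failure is not an effect of divisibility. By part 2 and the undecidability of Hilbert's tenth problem~\cite{Mat}, no algorithm separates the a.a.s. true EMSO sentences from the a.a.s. false ones.

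The positive part of Theorem~\ref{th:capture} has a deterministic explanation. A graph is {\it $d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. We call it an {\it $h$-expander} if $|X|\geq h\min\{|S|,|T|\}$ for every partition $S\sqcup X\sqcup T$ of its vertices with no edge between $S$ and $T$.

\begin{theorem}\label{th:exp}
For all $d\in\N$, $h>0$ and $Q\in\LinH$, some MSO sentence agrees with $Q$ on all $d$-degenerate $h$-expanders.
\end{theorem}

{\it Remark}. Theorem~\ref{th:exp} identifies a logic with a complexity class on graphs that carry no built-in order or arithmetic. It also applies to random $d$-regular graphs with fixed $d\geq3$, which are a.a.s. expanders~\cite{Bollobas}.\\

The proof of Theorem~\ref{th:exp} uses universal set quantifiers, and Theorem~\ref{th:emso} needs another mechanism. An EMSO formula can force the label of a vertex to be a function of the labels of its older neighbours. The frequencies of the labels then follow a polynomial differential equation in the time $\ln n$. We design equations that compute products, exponentials and sines, and read off the results by counting.

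Several ingredients have known predecessors. Linear time is related to monadic logic with addition in~\cite{GO,Lynch,MO}. Definable orders are studied in~\cite{BC}, and orientations are coded by colourings in~\cite{Courcelle}. The link between expansion and bounded flows is classical (see~\cite{BW}). Expansion of attachment graphs is studied in~\cite{AP,MRSS,MPS}, and the recovery of edge directions from the unlabelled graph in~\cite{LMS}. We use a uniform version of the differential equation method~\cite{Wormald}; stochastic approximation was applied to logical laws, in order to prove convergence, in~\cite{MZ25}. Computing with the mean-field equation of pairwise interactions appears in~\cite{BFK}, and the use of the sine to encode Diophantine equations is due to Richardson~\cite{Richardson}.\\

In Section~\ref{sec:main} we derive Theorems~\ref{th:emso} and~\ref{th:exp} and the first part of Theorem~\ref{th:capture} from three lemmas. These are proved in Sections~\ref{sec:exp}, \ref{sec:count} and~\ref{sec:real}. The second part of Theorem~\ref{th:capture} is proved in Section~\ref{sec:sharp}. Section~\ref{sec:disc} contains open questions.

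\section{Proofs of the theorems}\label{sec:main}

From now on $m\geq2$ and $a$ are fixed, constants may depend on them, and $G_n=G^a_{n,m}$. This graph is always $m$-degenerate. Hence part 1 of Theorem~\ref{th:capture} follows from Theorem~\ref{th:exp} and the next lemma.

\begin{lemma}\label{lem:exp}
If $a<1-1/m$, then there is $h>0$ such that a.a.s. $G_n$ is an $h$-expander.
\end{lemma}

The second lemma says that, on sparse expanders, existential formulas can compare cardinalities.

\begin{lemma}\label{lem:count}
Fix $d\in\N$ and $h>0$.
\begin{enumerate}
\item In a $d$-degenerate graph, every multiset of edges with maximum degree at most $\Delta$ can be partitioned into at most $2\Delta(4d+1)$ induced matchings.
\item From integers $c_1,\ldots,c_r$ one can compute an EMSO formula with free set variables $U_1,\ldots,U_r$ which, on every $d$-degenerate $h$-expander, holds if and only if $\sum_ic_i|U_i|\geq0$.
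\end{enumerate}
\end{lemma}

We also need two known results.
\begin{itemize}
\item (Win~\cite{Win}.) Let $\Delta\geq3$. If $G$ is connected and $G-X$ has at most $(\Delta-2)|X|+2$ components for every vertex set $X$, then $G$ has a spanning tree of maximum degree at most $\Delta$.
\item (Lynch~\cite{Lynch}; see also~\cite{GO}.) View a word of length $n$ as the structure $(\{0,\ldots,n-1\},<,+)$ with a unary predicate for each letter. Then every language accepted in linear time by a nondeterministic multitape Turing machine is MSO-definable.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
Let $G$ be a $d$-degenerate $h$-expander on $n$ vertices.

{\it Order.} If $G-X$ has $c$ components, then dividing them into two groups gives $|X|\geq h\lfloor c/2\rfloor$. Thus $c\leq 2|X|/h+1$, and by Win's theorem $G$ has a spanning tree of bounded degree. By Lemma~\ref{lem:count}, its edges split into a bounded number $N$ of induced matchings, which are determined by their vertex sets $X_1,\ldots,X_N$. Choose a root $r$. To a vertex $v$ assign the sequence of indices of the matchings along the tree path from $r$ to $v$. Different vertices get different sequences. Since paths in a tree are MSO-definable, the lexicographic order $\prec$ of these sequences is defined by an MSO formula with parameters $X_1,\ldots,X_N,r$.

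{\it Addition.} Take any parameters for which this formula defines a linear order, and identify the vertices with $0,\ldots,n-1$ accordingly. Then $x+y=z$ if and only if $y\preceq z$ and $|\{v:v\prec x\}|=|\{v:y\preceq v\prec z\}|$. By Lemma~\ref{lem:count}, this relation is MSO-definable.

{\it The machine.} Let $\mathcal M$ be as in the definition of $Q$. The strings $\bar z=(z_1,\ldots,z_k)$ are now vertex sets. A list of $O(n)$ oracle answers is coded by a bounded tuple $\bar y$ of vertex sets. Consider the run of $\mathcal M$ on $\bar z$ in which the answers are taken from $\bar y$. The statements ``this run accepts'' and ``this run asks about $(u,v)$ and receives the answer $i$'' are decidable in nondeterministic linear time from the word that codes $\bar z,\bar y,u,v$. By Lynch's theorem they are MSO-definable. Now $\mathcal M^G$ accepts $\bar z$ if and only if, for some $\bar y$, the run accepts and, for all $u,v$, every answer about $(u,v)$ agrees with $u\sim v$. Prefixing the quantifiers $\mathsf Q_iz_i$ gives an MSO formula $\psi$.

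The required sentence says that, for some parameters, $\prec$ is a linear order and $\psi$ holds. The choice of the order does not matter, because $Q$ is invariant under isomorphisms.
\end{proof}

Let us turn to Theorem~\ref{th:emso}. A {\it system} is a finite set $\mathcal P$ of polynomials with integer coefficients in $\lambda_j$, $e^{\lambda_j}$ and $\sin\lambda_j$, $0\leq j\leq k$. We call it {\it $(L,\varepsilon)$-solvable} if there is $\lambda\in[0,L]^{k+1}$ with $\lambda_0=L$ and $p(\lambda)\geq-\varepsilon$ for all $p\in\mathcal P$. We write systems as lists of inequalities $p\geq0$, and an equation stands for two inequalities.

\begin{lemma}\label{lem:real}
Let $a<1-1/m$ be rational. From a system $\mathcal P$ one can compute an EMSO sentence $\varphi$ such that, for some constants $0<\gamma'\leq\gamma$ and $I_n=[\gamma'\ln n,\gamma\ln n]$, a.a.s. the following hold.
\begin{enumerate}
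\item If $\mathcal P$ is $(L,0)$-solvable for every $L\in I_n$, then $G_n\models\varphi$.
\item If $G_n\models\varphi$, then $\mathcal P$ is $(L,n^{-\gamma})$-solvable for some $L\in I_n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:emso}]
For part 1, apply Lemma~\ref{lem:real} to
$$
e^{\lambda_1}=\lambda_0,\qquad e^{\lambda_2}=\lambda_1,\qquad\sin\lambda_2\geq0 .
$$
For large $n$ and $\lambda_0=L\in I_n$, the two equations have an exact solution with $\lambda_1,\lambda_2\in[0,L]$. Every solution with error at most $n^{-\gamma}$ has $\lambda_2=\ln\ln\ln n+o(1)$, uniformly in $L$. Part 1 follows.

For part 2, let $F=F(x_1,\ldots,x_r)$. Consider the system with unknowns $\rho,x_j,y_j$, in which $\lambda_0$ does not occur:
$$
3\leq\rho\leq4,\quad\sin\rho=0,\quad y_j=\rho x_j,\quad\sin y_j=0\quad(j\leq r),\quad F(x)=0.
$$
A root of $F$ in non-negative integers gives an exact solution with $\rho=\pi$, so the system is $(L,0)$-solvable for all large $L$. Conversely, take a solution with error at most $n^{-\gamma}$ and with entries $O(\ln n)$. Then $\rho=\pi+O(n^{-\gamma})$ and $y_j=\pi z_j+O(n^{-\gamma})$ for some integers $z_j\geq0$. Hence $x_j=z_j+O(n^{-\gamma}\ln n)$ and $F(z)=o(1)$. For large $n$, this means that $F(z)=0$.
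\end{proof}

\section{Proof of Lemma~\ref{lem:exp}}\label{sec:exp}

The neighbours of $v$ in $[v-1]$ are its {\it parents}, and $P(v)$ is the set of them. Put $w_t(U)=\sum_{u\in U\cap[t]}w_t(u)$. The total weight is $W_t=t-a(m+1)\in[(1-a)t,t]$. Every weight is at least $1-a$, so there is a constant $B\geq1$ such that each pick of the vertex $t+1$ satisfies
\begin{equation}\label{eq:pick}
\Pr(\text{the pick is }u\mid G_t,\text{ earlier picks})\leq Bw_t(u)/t.
\end{equation}
The first pick is $u$ with probability at least $w_t(u)/t\geq(1-a)/t$. A pick inside a set $U$ does not increase the chance that the next pick is in $U$. Therefore
\begin{equation}\label{eq:inside}
\Pr(P(t+1)\subseteq U\mid G_t)\leq(w_t(U)/W_t)^m.
\end{equation}

We start with two estimates that hold for all $a<1$.

\begin{lemma}\label{lem:growth}
For $0<\beta<\beta'$ there is $\zeta>0$ such that the following holds for all large $s$. Let $(X_t)_{t\geq s}$ be a non-negative process adapted to $(G_t)$ with increments in $[0,1]$. Let $\tau$ be a stopping time, and put $d_t=\E(X_{t+1}-X_t\mid G_t)$.
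\begin{enumerate}
\item If $d_t\leq\beta X_t/t$ for $s\leq t<\tau$, then
$$\Pr\big(\exists t\in[s,\tau]:X_t\geq x(t/s)^{\beta'}\mid G_s\big)\leq e^{\zeta(X_s-x)}.$$
\item If $d_t\geq\beta'X_t/t$ for $s\leq t<\tau$, then
$$\Pr\big(\exists t\in[s,\tau]:X_t\leq x(t/s)^{\beta}\mid G_s\big)\leq e^{\zeta(x-X_s)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a random variable $\xi\in[0,1]$ and real $y$, we have $\E e^{y\xi}\leq\exp((e^y-1)\E\xi)$. In case 1, put $\zeta_t=\zeta(s/t)^{\beta'}$. For small $\zeta$ and large $s$, we have $\zeta_{t+1}+(e^{\zeta_{t+1}}-1)\beta/t\leq\zeta_t$. Hence $e^{\zeta_tX_t}$, stopped at $\tau$, is a supermartingale. In case 2, put $\zeta_t=\zeta(s/t)^{\beta}$. Then $\zeta_{t+1}+(1-e^{-\zeta_{t+1}})\beta'/t\geq\zeta_t$, and the stopped process $e^{-\zeta_tX_t}$ is a supermartingale. The maximal inequality gives both claims.
\end{proof}

\begin{lemma}\label{lem:weight}
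For every $b\in(a,1)$ there is $C$ such that a.a.s., for all $t\leq n$ and $U\subseteq[t]$,
\begin{equation}\label{eq:weight}
w_t(U)\leq Ct^b(|U|+\ln n)^{1-b}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a<b_1<b_2<b$, and fix $\varepsilon\in(0,1/m)$ so small that $a/(W_t-m\varepsilon t)\leq b_1/t$ for large $t$. Let $k_0=\lceil\ln n\rceil$. Let $\tau$ be the first time $t$ at which some $u\in(k_0,t]$ has $w_t(u)>\varepsilon t$.

For a finite set $U$, put $X_t(U)=w_t(U)+(1-a)|U\setminus[t]|$. Its increment is $\frac am|P(t+1)\cap U|$, and by~\eqref{eq:pick} the conditional mean of the increment is at most $BX_t(U)/t$. If $U\supseteq[k_0]$ and $k_0\leq t<\tau$, then this mean is at most $b_1X_t(U)/t$. Indeed, the earlier picks outside $U$ have total weight at most $m\varepsilon t$, so each pick is in $U$ with probability at most $w_t(U)/(W_t-m\varepsilon t)$.

By Lemma~\ref{lem:growth} with $s=u$ and a union bound over $u$, a.a.s.
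$$
w_t([u])<2u(t/u)^{b_2}\quad\text{and}\quad w_t(u)<\sqrt u\,(t/u)^{2B}\qquad\text{for all }k_0<u\leq t\leq\tau.
$$
Suppose that $\tau<\infty$ and $w_\tau(u)>\varepsilon\tau$ with $u>k_0$. The first inequality gives $\tau/u<R:=(2/\varepsilon)^{1/(1-b_2)}$. The second one then gives $\varepsilon u<\sqrt uR^{2B}$, which is false for large $n$. So a.a.s. $\tau=\infty$.

Now fix $t\geq k\geq k_0$ and a $k$-element set $U\subseteq[t]$. Apply Lemma~\ref{lem:growth} to $X(U\cup[k])$ with $s=k$ and $x=Ck(t/k)^{b-b_2}$. For large $C$ we get
$$
\Pr\big(\tau=\infty,\ w_t(U)\geq Ct^bk^{1-b}\big)\leq\exp\big(\zeta k(2-C(t/k)^{b-b_2})\big)\leq(et/k)^{-3k}.
$$
There are at most $(et/k)^k$ such sets, and $\sum_{k\geq k_0}\sum_{t\geq k}(et/k)^{-2k}\to0$. Sets with fewer than $k_0$ elements can be enlarged if $t\geq k_0$, and for $t<k_0$ the claim is trivial.
\end{proof}

Until the end of Section~\ref{sec:real}, let $a<1-1/m$ and fix $b\in(a,1-1/m)$. Then $\kappa:=m(1-b)>1$, and~\eqref{eq:weight} implies that a.a.s., for all $t\leq n$,
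\begin{equation}\label{eq:hub}
\max_uw_t(u)/t=O\big((\ln n/t)^{1/m}\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Fix a partition $[n]=S\sqcup X\sqcup T$ with $1\leq s=|S|\leq|T|$ and $|X|\leq hs$, where $h\leq h_0:=\min\{1,\kappa-1\}/2$. Call it {\it bad} if there is no edge between $S$ and $T$ and~\eqref{eq:weight} holds at all times. We bound the probability of this event by exposing the vertices one by one. Write $s_v=|S\cap[v]|$.

{\it Small sets.} Put $s'=s+\ln n$. By~\eqref{eq:inside} and~\eqref{eq:weight}, a vertex $v\in S$ has all its parents in $S\cup X$ with conditional probability at most $C_1(s'/v)^\kappa$. For large $C_1$ this also covers $v\leq m+1$. A vertex $v\in T\setminus[m+1]$ has no parent in $S$ with conditional probability at most $(1-(1-a)s_v/v)^m\leq e^{-\kappa s_v/v}$. Moreover,
$$
\sum_{v\in T\setminus[m+1]}\frac{s_v}v\geq\sum_{v=1}^n\frac{s_v}v-(2s+m+1)\geq\sum_{u\in S}\ln\frac nu-(2s+m+1).
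$$
When we multiply these bounds, the positions of the elements of $S$ cancel. So the partition is bad with probability at most $(C_2(s'/n)^\kappa)^s$. The number of partitions with given $s$ is at most $(en/s)^s(en/(h_0s))^{h_0s}$. Hence the expected number of bad partitions with $s\leq\varepsilon n$ is at most
$$
\sum_{s\leq\varepsilon n}\Big(C_3(s'/s)^\kappa(s/n)^{(\kappa-1)/2}\Big)^s.
$$
The expression in brackets is $n^{-\Omega(1)}$ for $s\leq\ln n$. It is at most $1/2$ for the other $s$ if $\varepsilon$ is small. Thus the sum tends to 0 for some $\varepsilon>0$ that does not depend on $h$.

{\it Large sets.} Let $s>\varepsilon n$ and $t=|T|$. If $G_{v-1}$ has no edge between $S$ and $T$, then all children of vertices of $S$ lie in $S\cup X$, and so $w_{v-1}(S)\leq s_v+|X|$. By~\eqref{eq:weight}, $w_{v-1}(X)\leq C(2h)^{1-b}n$ for large $n$. Put $y=\lceil(2h+C(2h)^{1-b})n\rceil$. Then
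$$
\frac{w_{v-1}(S\cup X)}{W_{v-1}}\leq\frac{w_{v-1}(S\cup X)+v-W_{v-1}}{v}\leq\frac{s_v+y}{v}.
$$
So $v\in S$ has no parent in $T$ with conditional probability at most $((s_v+y)/v)^2$, which is trivially true for $v\leq m+1$ as well. The symmetric bound holds for $v\in T$. Since $\prod_{v\in S\cup T}v\geq(s+t)!$, the partition is bad with probability at most
$$
\left(\frac{(s+y)!\,(t+y)!}{y!\,y!\,(s+t)!}\right)^2\leq\binom{n+y}y^4\binom{s+t}s^{-2}.
$$
There are $\binom n{|X|}\binom{s+t}s$ partitions with given sizes, and $\binom{s+t}s\geq2^{\varepsilon n}$. The expected number of bad partitions with $s>\varepsilon n$ is therefore at most $n^2\binom n{\lfloor hn\rfloor}\binom{n+y}y^42^{-\varepsilon n}$. This tends to 0 if $h$ is small enough.
\end{proof}

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

For part 1, split the multiset greedily into $2\Delta$ matchings. Say that two edges of a matching conflict if some edge of the graph joins them. The ends of any $k$ edges span at most $2kd$ edges, so the conflict graph is $4d$-degenerate. A proper colouring of it with $4d+1$ colours splits the matching into induced matchings.

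For part 2, let $\phi=\sum_ic_i\mathbf 1_{U_i}$, $C=\sum_i|c_i|$, $K=C(1+\lceil1/h\rceil)$ and $N=4K(4d+1)$. The formula says that there are sets $A_j,B_j$, $j\leq N$, such that
\begin{itemize}
\item every vertex of $A_j$ has exactly one neighbour in $B_j$, and vice versa;
\item $\phi(v)\geq\sum_j(\mathbf 1_{B_j}(v)-\mathbf 1_{A_j}(v))$ for every vertex $v$.
\end{itemize}
Both conditions are first-order. They imply $|A_j|=|B_j|$, and hence $\sum_v\phi(v)\geq0$.

Conversely, let $\sum_v\phi(v)\geq0$, and let $\phi^+,\phi^-$ be the positive and negative parts of $\phi$. Build a network on the graph. The source supplies at most $\phi^-(v)$ units to $v$, and the sink takes at most $\phi^+(v)$ units from $v$. Each vertex has capacity $K$, and the edges have unlimited capacity in both directions.

A finite cut consists of some source arcs, some sink arcs and a set $X$ of vertices. Let $S$ be the set of vertices outside $X$ that can still be reached from the source, and let $T$ be the complement of $S\cup X$. There is no edge between $S$ and $T$. The uncut source arcs end in $S\cup X$, so their total capacity is at most $C(|S|+|X|)$. Similarly, the uncut sink arcs have total capacity at most $C(|T|+|X|)$. By expansion, $K|X|$ is at least the smaller of these two numbers. Hence the cut has capacity at least $\min\{\sum\phi^-,\sum\phi^+\}=\sum\phi^-$.

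By the max-flow min-cut theorem, some integral flow saturates all source arcs. It is a multiset of directed edges of maximum degree at most $2K$, in which the in-degree minus the out-degree of every $v$ is at most $\phi(v)$. Split it into $N$ induced matchings, possibly empty. Let $A_j$ and $B_j$ be the tails and the heads of the $j$th matching. These sets satisfy both conditions.\qed

\section{Proof of Lemma~\ref{lem:real}}\label{sec:real}

In this section $a$ is rational. A set $U\subseteq[n]$ represents the real number $\mu(U)=w_n(U)/W_n$. A {\it labelling} $\ell:[n]\to\Sigma$ with a finite alphabet $\Sigma$ is coded by a tuple of sets, and $\mu(\ell)$ is the distribution $\alpha\mapsto\mu(\ell^{-1}(\alpha))$ on $\Sigma$. The witnesses of an EMSO formula may depend on the whole graph, so our estimates have to hold for all of them simultaneously.

\subsection{Orientations}

An {\it $m$-orientation} is an orientation of the edges with all out-degrees at most $m$. We write $N^+(v)$ for the out-neighbourhood of $v$. The {\it true} orientation has $N^+(v)=P(v)$.

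EMSO formulas can quantify existentially over $m$-orientations. Indeed, given such an orientation, join each vertex to those that it reaches in one or two steps. The resulting graph is $2(m+m^2)$-degenerate, so it has a proper colouring with a bounded number of colours. Label each vertex by its colour and by the set of colours of its out-neighbours. An edge $uv$ is directed from $u$ to $v$ if and only if the colour of $v$ is listed at $u$, since a path $v\to u\to v'$ has ends of different colours. The statement that a labelling defines an $m$-orientation in this way is first-order.

Given any $m$-orientation, we have
$$
w_n(U)=(1-2a)|U|+\frac am\sum_v\big(\mathbf 1_U(v)|N^+(v)|+|N^+(v)\cap U|\big).
$$
Each summand is a first-order definable integer in $[0,2m]$. So $w_n(U)$ is a fixed rational combination of the sizes of definable sets. By Lemmas~\ref{lem:exp} and~\ref{lem:count}, {\it a.a.s. every rational linear inequality between sizes and weights of sets is expressed by an EMSO formula}. We use this freely, together with the closure of EMSO under conjunction.

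\begin{lemma}\label{lem:orient}
A.a.s., in every $m$-orientation of $G_n$, all but $O(\ln n)$ vertices satisfy $N^+(v)=P(v)$.
\end{lemma}

\begin{proof}
Let $R$ consist of the edges that are directed wrongly, taken with their true directions. Then $R$ is acyclic, and $|N^+(v)|=|P(v)|-\deg_R^+v+\deg_R^-v\leq m$. Hence
$$
\sum_v\max\{\deg_R^-v-\deg_R^+v,0\}\leq\sum_v(m-|P(v)|)=\binom{m+1}2 .
$$
So $R$ is a union of at most $\binom{m+1}2$ directed paths.

It remains to bound their lengths. By~\eqref{eq:pick}, $\E(w_t(u)\mid G_u)\leq(t/u)^B$, and so $\Pr(u\in P(v)\mid G_u)\leq Cv^{-1}(v/u)^B$ for all $u<v$ (for $u\leq m+1$ the conditioning is void). Multiply these bounds along a sequence $v_0<\ldots<v_L$. The expected number of directed paths with $L$ edges is at most $n^{B+1}(C\ln n)^L/L!$. This tends to 0 for $L=\lceil C'\ln n\rceil$ with large $C'$.
\end{proof}

\subsection{Recursive labellings}

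Let $\Delta(\Sigma)$ be the set of probability distributions on $\Sigma$, with the $\ell_1$-norm. For $f:\Sigma^r\to\Sigma$ and $x\in\Delta(\Sigma)$, let $f_*(x)$ be the law of $f(\xi_1,\ldots,\xi_r)$, where the $\xi_i$ are independent with law $x$. The map $f_*$ is $r$-Lipschitz. Let $\Phi_T^f:\Delta(\Sigma)\to\Delta(\Sigma)$, $T\geq0$, be the flow of the equation
$$
\dot x=f_*(x)-x .
$$
The map $\Phi^f_T$ is $e^{rT}$-Lipschitz.

Now let $f:\Sigma^m\to\Sigma$ be symmetric. A {\it plan} is a map $D\to\Sigma$ with $[m+1]\subseteq D\subseteq[n]$. It generates a labelling $\ell$ of $G_n$: a vertex outside $D$ receives the value of $f$ on the labels of its parents. Put
$$
\mu_t(\alpha)=w_t(\ell^{-1}(\alpha))/W_t,\qquad T(s,t)=(1-a)\ln(W_t/W_s).
$$

\begin{lemma}\label{lem:track}
Let $k=k(n)\geq1$, and fix a deterministic family of $n^{O(k)}$ plans. A.a.s., for every plan in the family and all $m+1\leq s\leq t\leq n$ with $|D\cap(s,t]|\leq k\leq t$,
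$$
\big\|\mu_t-\Phi^f_{T(s,t)}(\mu_s)\big\|=O\big((t/s)^m(k/t)^{1/m}\ln n\big).
$$
\end{lemma}

\begin{proof}
For a fixed plan, the vector $W_j\mu_j$ is determined by $G_j$. Its increment is
$$
(1-a)\mathbf e_{\ell(j+1)}+\frac am\sum_{u\in P(j+1)}\mathbf e_{\ell(u)},
$$
where $\mathbf e_\alpha$ is a unit vector. The $m$ picks can be coupled with $m$ independent picks, by rejecting repetitions, so that they differ with probability $O(\max_uw_j(u)/j)$. Thus, for $j+1\notin D$, the conditional mean of the increment is $H(\mu_j)+O(\max_uw_j(u)/j)$. Here $H(x)=ax+(1-a)f_*(x)$ is $m$-Lipschitz.

By Azuma's inequality, the martingale part of $W_j\mu_j$ has norm at most $\sqrt{kj}\ln n$ for all $j\leq n$, except with probability $\exp(-\Omega(k\ln^2n))$. So a.a.s. this holds for all plans in the family. Put $E=t(k/t)^{1/m}\ln n$. The martingale, the at most $k$ steps in $D$, and the coupling errors bounded by~\eqref{eq:hub} each contribute $O(E)$. Hence
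$$
W_j\mu_j=W_s\mu_s+\sum_{i=s}^{j-1}H(\mu_i)+O(E),\qquad s\leq j\leq t .
$$
The function $x(W)=\Phi^f_{(1-a)\ln(W/W_s)}(\mu_s)$ satisfies $(Wx)'=H(x)$, and $W_{i+1}=W_i+1$. So the values $x(W_j)$ satisfy the same relation with error $O(\ln n)$. For $e_j=W_j\|\mu_j-x(W_j)\|$ we get $e_j\leq O(E)+\sum_{i=s}^{j-1}me_i/W_i$. By Gronwall's inequality, $e_t=O(E(W_t/W_s)^m)$.
\end{proof}

\subsection{Polynomially small sets}

We need sets that can serve as error bounds. The next lemma provides sets that are forced to be neither too large nor too small.

\begin{lemma}\label{lem:small}
From a rational $\gamma\in(0,1)$ one can compute an EMSO formula $\Small_\gamma(Y)$ with the following properties. It is always satisfiable in $G_n$. For some $\gamma'\in(0,\gamma]$, a.a.s. every set $Y$ that satisfies it has $n^{-\gamma}\leq\mu(Y)\leq n^{-\gamma'}$.
\end{lemma}

\begin{proof}
Choose a prime $q>m$ with $\beta:=\prod_{i=1}^{m-1}(1-i/q)>1-\gamma$. Then $\rho:=a+(1-a)\beta$ lies in $(1-\gamma,1)$. Let $Z$ be the first-order definable set of vertices at distance at most 9 from a triangle.

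Consider an $m$-orientation, a labelling $\sigma:[n]\to\Z_q$ and a vertex $v$ of out-degree $m$. Put $\bar\sigma=m^{-1}\sum_{u\in N^+(v)}\sigma(u)\in\Z_q$. If $\sigma$ is injective on $N^+(v)$, then the {\it leader} of $v$ is the vertex $u\in N^+(v)$ with the least residue $\sigma(u)-\bar\sigma$ in $\{0,\ldots,q-1\}$. Otherwise $v$ has no leader. The formula says that there are an $m$-orientation and a labelling $\sigma$ such that every vertex $v$ of out-degree $m$ satisfies
$$
\sigma(v)=\bar\sigma+1,\qquad v\in Y\iff(v\in Z\text{ or }v\text{ has a leader in }Y).
$$
It can be satisfied by recursion along the true orientation.

By Lemma~\ref{lem:orient}, a.a.s. every witness obeys these two rules, with $N^+(v)=P(v)$, outside a set $D\supseteq[m+1]$ of size at most $\ln^2n$. So $\sigma$ is generated by one of the $\exp(O(\ln^3n))$ plans with $|D|\leq\ln^2n$. Below we consider all these plans, and take leaders in the true orientation.

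{\it Step 1: the set $Z$.} By~\eqref{eq:pick}, the vertex $t+1$ has two adjacent parents with conditional probability
$$
O\Big(t^{-2}\sum_uw_t(u)w_t(P(u))\Big)=O\big(\max_uw_t(u)/t\big).
$$
By~\eqref{eq:hub} and Markov's inequality, a.a.s. at most $n^{1-1/m}\ln^2n$ vertices lie in triangles. Next, a.a.s. every set $U$ of size $n^{1-\Omega(1)}$ has $n^{1-\Omega(1)}$ neighbours. For $a>0$ this follows from~\eqref{eq:weight}, since $\sum_{u\in U}\deg_nu=O(w_n(U))$. For $a=0$ it holds because a.a.s. the maximum degree is $O(\ln^2n)$~\cite[Section 3]{MZ22}. Hence a.a.s. $|Z|\leq n^{1-c}$ for a constant $c\in(0,1)$.

The set $Z$ also contains many early vertices. Put $s_0=\lceil e^{\sqrt{\ln n}}\rceil$, $s_{j+1}=s_j^2$ and $A_0=\{1\}$. Let $A_{j+1}$ consist of the vertices in $(s_j,s_{j+1}]$ with a parent in $A_j$. A vertex $t+1$ in this interval belongs to $A_{j+1}$ with conditional probability at least $(1-a)|A_j|/t$. By Chernoff's bound, a.a.s. $|A_{j+1}|\geq\frac{1-a}2|A_j|\sqrt{\ln n}$ for $j\leq8$. The vertex 1 lies in a triangle, so $A_9\subseteq Z$. The set $A_9$ is determined at time $s_9=n^{o(1)}$, and a.a.s. $|A_9|\geq\ln^4n$.

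{\it Step 2: the labels $\sigma$ are almost uniform.} Let $f(\sigma_1,\ldots,\sigma_m)=1+m^{-1}\sum_i\sigma_i$, and let $x(T)$ be a trajectory of $\Phi^f$. Let $M(T)$ be the largest modulus of a non-trivial Fourier coefficient of $x(T)$. The $j$th Fourier coefficient of $f_*(x)$ has modulus $|\hat x(j/m)|^m$. So the upper right derivative of $M$ is at most $M^m-M$.

Since $q$ is prime, $M=1$ only for point masses. The distribution $x(1)$ is not a point mass. Otherwise the inequality $x(1)\geq e^{T-1}x(T)$ would make $x$ constant on $[0,1]$, whereas $f_*$ moves every point mass. By compactness, $M(1)$ is bounded away from 1. Therefore $x(T)$ tends to the uniform distribution $\unif$, uniformly in $x(0)$.

Fix a small $\varepsilon>0$. For a given plan, let $\tau$ be the first $t\in[s_0,n]$ with $\|\mu_t-\unif\|>\varepsilon$ or $\max_uw_t(u)>\varepsilon t$, and let $\tau=n$ if there is none. Apply Lemma~\ref{lem:track} with $k=\ln^2n$ and $s=\lceil t/R\rceil$ for a large constant $R$. Together with~\eqref{eq:hub}, it shows that a.a.s. $\tau=n$ for all plans.

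Let $s_0\leq t<\tau$. An ordered tuple of distinct vertices $u_i$ is picked with probability $(1+O(\varepsilon))\prod_i(w_t(u_i)/t)$. A vertex $u$ becomes a parent of $t+1$ with probability $(m+O(\varepsilon))w_t(u)/t$. If the labels of the other parents are independent and uniform, then $u$ is the leader with probability $\beta/m$. This holds whatever $\sigma(u)$ is, because adding a constant to all labels does not change the leader. So $u$ becomes the leader of $t+1$ with probability $(\beta+O(\varepsilon))w_t(u)/t$.

Consequently, suppose that $t+1$ joins a set $Y'$ exactly when it has a leader in $Y'$. Then the weight of $Y'$ grows by an amount in $[0,1]$ with conditional mean
\begin{equation}\label{eq:drift}
(\rho+O(\varepsilon))\,w_t(Y')/t.
\end{equation}
Fix $1-\gamma<\rho_-<\rho<\rho_+<1$, and take $\varepsilon$ small compared with these gaps.

{\it Step 3: the upper bound.} Let $k=\lceil2n^{1-c}\rceil$ and $s=\lceil k\ln^2n\rceil$. Fix a plan and a set $D'\subseteq[n]$ of size at most $k$; there are $n^{O(k)}$ choices. Let $Y^+$ contain $[s]\cup D'$, and let any other vertex join $Y^+$ exactly when it has a leader in $Y^+$. Start a process at $X_s=s+k$. Give it increment 0 at the steps in $D'$, and the increment of $w_t(Y^+)$ at the other steps. Then $X_t\geq w_t(Y^+)$.

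By~\eqref{eq:drift} and Lemma~\ref{lem:growth}, the probability that $\tau=n$ and $X_n\geq3s(n/s)^{\rho_+}$ is at most $e^{-\zeta s}$. This allows a union bound over all choices. Every witness has $Y\subseteq Y^+$ for $D'=D\cup Z$. Hence a.a.s. $\mu(Y)=O((s/n)^{1-\rho_+})=n^{-\Omega(1)}$ for all witnesses.

{\it Step 4: the lower bound.} Let $s=s_9$, condition on $G_s$ with $|A_9|\geq\ln^4n$, and fix a plan. Let $Y^-\cap[s]=A_9\setminus D$. A later vertex joins $Y^-$ if it lies outside $D$ and has a leader in $Y^-$. Then $Y^-\subseteq Y$ for every witness with this plan. Start a process at $X_s=w_s(Y^-)=\Omega(\ln^4n)$. Give it increment 1 at the steps in $D$, and the increment of $w_t(Y^-)$ at the other steps. Then $X_t\leq t$ and $X_t=(1+o(1))w_t(Y^-)$.

By~\eqref{eq:drift}, part 2 of Lemma~\ref{lem:growth} applies with $x=X_s/2$ and exponent $\rho_-$. The failure probability is $\exp(-\Omega(\ln^4n))$, which allows a union bound over the plans. Hence a.a.s. $w_n(Y)\geq(n/s)^{\rho_-}\geq n^{1-\gamma}$ for all witnesses.
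\end{proof}

\subsection{Simulation of differential equations}

The next lemma is the main step. It allows an arbitrary rule $g$ with two {\it ordered} arguments, although the parents of a vertex are not ordered.

\begin{lemma}\label{lem:sim}
There is $c=c(m,a)>0$ such that, for every finite set $\Gamma$ and every $g:\Gamma^2\to\Gamma$, some EMSO formula $\Sim_g(\ell)$ about labellings $\ell:[n]\to\Gamma$ a.a.s. has the following properties.
\begin{enumerate}
\item If $\Sim_g(\ell)$ holds, then $\mu(\ell)$ is within $n^{-c}$ of the set $\Phi^g_{c\ln n}(\Delta(\Gamma))$.
\item Every $\nu\in\bigcap_{T\geq0}\Phi^g_T(\Delta(\Gamma))$ is within $n^{-c}$ of $\mu(\ell)$ for some $\ell$ that satisfies $\Sim_g(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add to each label a coordinate that selects two parents. Let $q=m(m-1)$ and $\Sigma=\Z_q\times\Gamma$. Fix a linear order on $\Gamma$, and a bijection between $\Z_q$ and the ordered pairs of distinct elements of $[m]$. Given $m$ labels $(\sigma_i,\alpha_i)$, number them so that $\alpha_1\leq\ldots\leq\alpha_m$. Let $(j,j')$ be the pair that corresponds to $\chi=\sum_{i:\,\alpha_i=\alpha_1}\sigma_i$, and put
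$$
f\big((\sigma_1,\alpha_1),\ldots,(\sigma_m,\alpha_m)\big)=\Big(\sum_i\sigma_i,\ g(\alpha_j,\alpha_{j'})\Big).
$$
This is a well-defined symmetric function.

Let the $\sigma_i$ be independent with the uniform law $\unif$. If the $\alpha_i$ are not all equal, then $(\sum_i\sigma_i,\chi)$ is uniform on $\Z_q^2$. If they are all equal, then $\chi$ is irrelevant. Therefore
\begin{equation}\label{eq:product}
f_*(\unif\otimes\nu)=\unif\otimes g_*(\nu),\qquad\Phi^f_T(\unif\otimes\nu)=\unif\otimes\Phi^g_T(\nu).
\end{equation}
Let $\Pi$ be the linear map that sends a distribution on $\Sigma$ to the product of $\unif$ and its $\Gamma$-marginal.

Put $\gamma=1/(m(2m+4))$, and take $\gamma'$ from Lemma~\ref{lem:small}. The formula $\Sim_g(\ell)$ says that there are an $m$-orientation, a labelling $\sigma:[n]\to\Z_q$ and a set $Y$ with $\Small_\gamma(Y)$ such that
\begin{itemize}
\item[(a)] all but at most $w_n(Y)$ vertices have out-degree $m$ and carry the label $(\sigma,\ell)$ that $f$ computes from their out-neighbours;
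\item[(b)] every coordinate of $\mu(\sigma,\ell)-\Pi\mu(\sigma,\ell)$ has absolute value at most $\mu(Y)$.
\end{itemize}

{\it Part 1.} By (a) and Lemma~\ref{lem:orient}, the labelling $(\sigma,\ell)$ is generated by a plan with $|D|\leq k:=2n^{1-\gamma'}$. There are $n^{O(k)}$ such plans. Put $\beta=\gamma'/(m(4m+3))$, $s=\lceil n^{1-\beta}\rceil$, $T=T(s,n)$ and $\eta=n^{m\beta-\gamma'/m}\ln n$. Let $x(\cdot)$ be the trajectory of $\Phi^f$ from $\mu_s$. By Lemma~\ref{lem:track}, $\|\mu_n-x(T)\|=O(\eta)$.

Put $y=x-\Pi x$. By (b), $\|y(T)\|=O(\eta)$. By~\eqref{eq:product},
$$
\dot y=(I-\Pi)\big(f_*(x)-f_*(\Pi x)\big)-y,
$$
so $\|\dot y\|\leq(2m+1)\|y\|$. Gronwall's inequality, applied backwards in time, gives $\|\mu_s-\Pi\mu_s\|=O(n^{(2m+1)\beta}\eta)$. Since $\Phi^f_T$ is $e^{mT}$-Lipschitz,
$$
\|\mu_n-\Phi_T^f(\Pi\mu_s)\|=O(n^{(3m+1)\beta}\eta)=O(n^{-2\beta}\ln n).
$$
By~\eqref{eq:product}, the marginal $\mu(\ell)$ is within this distance of $\Phi^g_T(\Delta(\Gamma))$. These sets decrease in $T$, and $T\sim(1-a)\beta\ln n$. So part 1 holds with $c=(1-a)\beta/2$.

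{\it Part 2.} Now let $s=\lceil n^{1-2\gamma}\rceil$. Consider the $n^{O(1)}$ plans with $D=[s]$ in which every label occupies an interval, and apply Lemma~\ref{lem:track} to them with $k=1$. Given $\nu$, choose $\nu_0$ with $\Phi^g_{T(s,n)}(\nu_0)=\nu$. By~\eqref{eq:hub}, one of these plans has $\|\mu_s-\unif\otimes\nu_0\|=O(s^{-1/m}\ln n)$. The labelling that it generates satisfies
$$
\|\mu_n-\unif\otimes\nu\|=O\big((n/s)^ms^{-1/m}\ln n\big)=O(n^{-3\gamma}\ln n).
$$
Take the true orientation and any $Y$ with $\Small_\gamma(Y)$. Since $\mu(Y)\geq n^{-\gamma}$, conditions (a) and (b) hold for large $n$. As $c<\gamma$, part 2 follows.
\end{proof}

\subsection{The proof}

We apply Lemma~\ref{lem:sim} to two rules.

{\it Multiplication.} Let $\Gamma=\{0,1\}^3$ and $g(\alpha,\alpha')=(\alpha_1,\alpha_2,\alpha_1\alpha_2')$. The means $x,y,z$ of the three coordinates satisfy $\dot x=\dot y=0$ and $\dot z=xy-z$. Thus $|z-xy|\leq e^{-T}$ on $\Phi_T^g(\Delta(\Gamma))$. If $\xi_1,\xi_2,\xi_3$ are independent Bernoulli variables with means $x,y,y$, then the law of $(\xi_1,\xi_2,\xi_1\xi_3)$ is a fixed point. We obtain a formula $\mathrm{Prod}(U_1,U_2,U_3)$ that a.a.s. has the following property.
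\begin{itemize}
\item[${\sf M}$] The formula implies $\mu(U_3)=\mu(U_1)\mu(U_2)+O(n^{-c})$. For all $x,y\in[0,1]$, it is satisfied by some sets whose measures are within $n^{-c}$ of $x$, $y$ and $xy$.
\end{itemize}

{\it The Poisson law.} Let $\Gamma=\{0,\ldots,5\}$ be obtained from the non-negative integers by identifying $j$ with $j+4$ for all $j\geq2$. Let $g(\alpha,\alpha')=\alpha+\mathbf 1_{\alpha'\neq0}$. Write $\Po_\lambda$ for the image in $\Gamma$ of the Poisson law with mean $\lambda$. A Poisson variable $N$ has $\E\,i^N=e^{(i-1)\lambda}$, so
\begin{equation}\label{eq:poisson}
\begin{gathered}
\Po_\lambda(0)=e^{-\lambda},\qquad\Po_\lambda(1)=\lambda e^{-\lambda},\\
\Po_\lambda(1)-\Po_\lambda(3)+\Po_\lambda(5)=e^{-\lambda}\sin\lambda .
\end{gathered}
\end{equation}

Let $\nu_T$ be a trajectory of $\Phi^g$, and put $x_T=1-\nu_T(0)$. The equation is $\dot\nu=x(\mathsf S\nu-\nu)$, where $\mathsf S$ is the shift by 1. So $\nu_T$ is the convolution of $\nu_0$ with $\Po_\lambda$, where $\lambda=\int_0^Tx_t\,dt$. Also $\dot x=x(1-x)$, so $x/(1-x)$ grows as $e^T$. If $\nu_T(0)>0$, it follows that
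$$
\|\nu_T-\Po_\lambda\|\leq2x_0\leq2e^{-T}/\nu_T(0).
$$
On the Poisson laws the flow is $\dot\lambda=1-e^{-\lambda}$, which can be run backwards in $[0,\infty)$ for all time. So every $\Po_\lambda$ lies in $\bigcap_T\Phi_T^g(\Delta(\Gamma))$. We obtain a formula $\mathrm{Pois}(\ell)$ that a.a.s. has the following property.
\begin{itemize}
\item[${\sf P}$] If the formula holds and $\mu(\ell)(0)\geq n^{-c/2}$, then $\|\mu(\ell)-\Po_\lambda\|=O(n^{-c/2})$ for some $\lambda\geq0$. For every $\lambda\geq0$, it is satisfied by some $\ell$ with $\|\mu(\ell)-\Po_\lambda\|\leq n^{-c}$.
\end{itemize}

{\it The sentence.} Let the polynomials in $\mathcal P$ have degree at most $d$. By~\eqref{eq:poisson}, for each $p\in\mathcal P$ we can compute a polynomial $\tilde p$ with integer coefficients, in the coordinates of $k+1$ distributions on $\Gamma$, such that
$$
\tilde p(\Po_{\lambda_0},\ldots,\Po_{\lambda_k})=p(\lambda)\,e^{-d(\lambda_0+\ldots+\lambda_k)}.
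$$
Fix a rational $\gamma_1\in(0,c/2)$, and a rational $\gamma_1'$ that corresponds to it in Lemma~\ref{lem:small}. These numbers do not depend on $\mathcal P$. Put $\gamma=\gamma_1'/(d(k+1)+3)$, and let $\gamma'$ correspond to $\gamma$. The sentence $\varphi$ asserts the existence of the following objects.
\begin{enumerate}
\item Sets $Y_1,Y_2$ with $\Small_{\gamma_1}(Y_1)$ and $\Small_\gamma(Y_2)$. We write $\eta=\mu(Y_1)$ and $\theta=\mu(Y_2)$.
\item Labellings $\ell_0,\ldots,\ell_k$ that satisfy $\mathrm{Pois}$. Their distributions $\nu_j=\mu(\ell_j)$ must obey $|\nu_0(0)-\theta|\leq\eta$ and $\nu_j(0)\geq\theta-\eta$.
\item For every monomial $z_1\cdots z_r$ of every $\tilde p(\nu_0,\ldots,\nu_k)$, triples $(U_1^i,U_2^i,U_3^i)$, $1\leq i\leq r$, that satisfy $\mathrm{Prod}$ and
$$
|\mu(U_1^i)-\mu(U_3^{i-1})|\leq\eta,\qquad|\mu(U_2^i)-z_i|\leq\eta,
$$
where $U_3^0=[n]$.
\end{enumerate}
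Finally, $\varphi$ requires each $\tilde p$ to be at least $-\eta$ after every monomial is replaced by its number $\mu(U_3^r)$. After multiplication by $W_n=w_n([n])$, all these inequalities are linear in the weights of sets. So $\varphi$ is an EMSO sentence that can be computed from $\mathcal P$.

A.a.s., for every choice of $Y_1,Y_2$ as in item 1, the number $L=\ln(1/\theta)$ lies in $I_n$, and $n^{-c/2}=o(\eta)$, $\eta=o(\theta)$.

Suppose that $\mathcal P$ is $(L,0)$-solvable for every $L\in I_n$. Choose any $Y_1,Y_2$ as in item 1 and a solution $\lambda$ for $L=\ln(1/\theta)$. By ${\sf P}$ and ${\sf M}$, the laws $\Po_{\lambda_j}$ and all the required products can be represented with error $O(n^{-c})=o(\eta)$. Hence $G_n\models\varphi$.

Conversely, let $G_n\models\varphi$. By ${\sf P}$, $\|\nu_j-\Po_{\lambda_j}\|=O(\eta)$ for some $\lambda_j\geq0$. By item 2, $\lambda_0=L+O(\eta/\theta)$ and $\lambda_j\leq L+O(\eta/\theta)$. Replace $\lambda_0$ by $L$ and every other $\lambda_j$ by $\min\{\lambda_j,L\}$. Since $\Po_\lambda$ is Lipschitz in $\lambda$, we now have $\|\nu_j-\Po_{\lambda_j}\|=O(\eta/\theta)$. By ${\sf M}$, every monomial is computed with error $O(\eta)$. Therefore $\tilde p(\Po_{\lambda_0},\ldots,\Po_{\lambda_k})\geq-O(\eta/\theta)$, and for large $n$
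$$
p(\lambda)\geq-O\big(\eta\,\theta^{-d(k+1)-1}\big)\geq-O(n^{-2\gamma})\geq-n^{-\gamma}.
$$
This proves Lemma~\ref{lem:real}.\qed

\section{Proof of the second part of Theorem~\ref{th:capture}}\label{sec:sharp}

Let $1-1/m<a'<a<1$. The property of having even maximum degree is in $\LinH$, since it is expressed by set quantifiers together with comparisons and parities of cardinalities. We show that $G_n$ has large classes of {\it twins}, that is, of vertices with the same neighbourhood, and then move a vertex from one class to another.

For every MSO sentence $\varphi$ there is $K$ such that adding one more twin to a class of at least $K$ twins does not change the truth value of $\varphi$. Indeed, consider the disjoint union of this class, taken as a pure set, and the rest of the graph with the common neighbourhood marked. The graph is definable in this union without quantifiers. MSO equivalence up to a given quantifier depth is preserved by disjoint unions, and all sufficiently large pure sets are equivalent (see~\cite[Chapter 7]{Libkin}).

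Put $s=n-\lceil n/\ln n\rceil$, and call $u\leq s$ {\it heavy} if $w_s(u)\geq n^{a'}$. For a set $A$ of $m$ heavy vertices, put
$$
N_A=(n-s)\prod_{u\in A}\frac{w_s(u)}n\geq\frac{n^{1-m(1-a')}}{\ln n}=n^{\Omega(1)}.
$$
A.a.s. the following properties hold, with uniform constants.
\begin{itemize}
\item[${\sf Q1}$] $w_s(u)\geq3n^{a'}$ for all $u\leq m+1$.
\item[${\sf Q2}$] $w_n(u)\leq2w_s(u)$ for heavy $u$, and $w_n(u)\leq2n^{a'}$ for all other $u\leq n$.
\item[${\sf Q3}$] For every set $A$ of $m$ heavy vertices, $\Theta(N_A)$ vertices of $(s,n]$ have neighbourhood exactly $A$.
\end{itemize}
For ${\sf Q1}$, let $s_1=\lceil\ln^2n\rceil$. The lower bound on the first pick shows that $w_{s_1}(u)\to\infty$ in probability. By Lemma~\ref{lem:weight}, a.a.s. $w_t(u)=o(t)$ for $s_1\leq t\leq n$. As long as this holds, the mean increment of $w_t(u)$ is at least $\frac am(1-(1-w_t(u)/t)^m)=(a-o(1))w_t(u)/t$. Now apply part 2 of Lemma~\ref{lem:growth} with $x=1$ and an exponent in $(a',a)$.

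Property ${\sf Q2}$ follows from~\eqref{eq:pick} and part 1 of Lemma~\ref{lem:growth}, since $n/s\to1$. The failure probability for each vertex is $\exp(-\Omega(n^{a'}))$.

For ${\sf Q3}$, while the bounds in ${\sf Q2}$ hold, a new vertex has parent set $A$ with conditional probability $\Theta(N_A/(n-s))$. By Chernoff's bound, $\Theta(N_A)$ such vertices appear. While there are $O(N_A)$ of them, each pick hits a childless one with probability $O(N_A/n)$, so only $o(N_A)$ of them get a child. Both estimates fail with probability $\exp(-n^{\Omega(1)})$, and there are at most $n^m$ sets $A$.

A {\it history} is the list of all ordered picks up to time $n$. Take a history $H$ with ${\sf Q1}$--${\sf Q3}$. Let $u$ be the first vertex of maximum degree; it is heavy by ${\sf Q1}$ and ${\sf Q2}$. Let $A$ consist of the first $m$ vertices of $[m+1]\setminus\{u\}$. Put $u'=\min A$ and $A'=(A\setminus\{u'\})\cup\{u\}$. For $v\in(s,n]$ with neighbourhood $A$, let $H_v$ be the history in which $v$ picks $u$ instead of $u'$. This change raises the maximum degree by exactly 1. It moves $v$ between two large classes of twins, so for large $n$ it preserves the truth value of any fixed MSO sentence.

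The probability of a history is a product of ratios of weights, with all denominators of order $n$ after time $s$. The step $v$ changes this product by a factor $\Omega(w_s(u)/w_s(u'))$. Each of the $O(w_s(u'))$ later picks of $u'$ changes a numerator by a factor $1-O(1/w_s(u'))$, and the other numerators do not decrease. Each of the $O(n)$ later denominators changes by a factor $1+O(1/n)$. Since $N_{A'}/N_A=w_s(u)/w_s(u')$, we get
$$
\Pr(H)/N_A=O\big(\Pr(H_v)/N_{A'}\big).
$$
For each $H$ there are $\Omega(N_A)$ choices of $v$. In $H_v$ the vertex $u$ is the unique vertex of maximum degree, so $H_v$ determines $A$, $A'$ and $N_{A'}$. By ${\sf Q3}$, a given history arises from $O(N_{A'})$ pairs $(H,v)$. Summing over these pairs, we find that every set $\mathcal H$ of histories with ${\sf Q1}$--${\sf Q3}$ satisfies
$$
\Pr(\mathcal H)=O\big(\Pr(\mathcal H')\big),
$$
where $\mathcal H'$ is the set of all histories $H_v$ with $H\in\mathcal H$.

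Suppose that an MSO sentence $\varphi$ a.a.s. agrees with the property of having even maximum degree. Let $\mathcal H$ consist of the histories with ${\sf Q1}$--${\sf Q3}$ on which they agree. Then $\Pr(\mathcal H)\to1$. On every history in $\mathcal H'$ they disagree, so $\Pr(\mathcal H')\to0$. This is a contradiction.\qed

\section{Discussions}\label{sec:disc}

Theorem~\ref{th:capture} leaves open the boundary case $a=1-1/m$, which includes the Barab\'asi--Albert rule with $m=2$. We expect that there, for every $K$, several classes of at least $K$ twins appear with probability bounded away from 0, and that MSO does not capture $\LinH$. We do not know whether Theorem~\ref{th:emso} holds for $a\geq1-1/m$. The rationality of $a$ was used only to express weights through cardinalities.

The counting formula of Lemma~\ref{lem:count} works on random regular graphs, but the rest of the proof of Theorem~\ref{th:emso} does not. It relies on the fact that an attachment graph has essentially one orientation with out-degrees at most $m$, and that this orientation is acyclic. It would be interesting to know whether the almost sure EMSO theory of random cubic graphs is decidable, and whether each EMSO sentence converges on them along the residue classes of a suitable modulus.

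Finally, we made no attempt to economize on variables. In the spirit of~\cite{MZ22}, one may ask for the least number of set variables, and of first-order variables, in an EMSO sentence whose probability on $G_{n,m}$ converges along no arithmetic progression.

\end{document}
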